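\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb,amsmath,mathtools,bbm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbbm{1}}

\title{Particle systems and the supercooled Stefan problem in the plane: Dendritic growth at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a planar aggregate which grows by absorbing random walks from a Poisson cloud of density $a<1$. An absorbed particle slides along the surface until it lodges in a corner, so that no holes form. In one dimension such aggregates grow like $K_a\sqrt t$, following the similarity solution of the supercooled Stefan problem. We prove that our planar model has no diffusive regime: for every $a>0$ its tip advances at linear speed, almost surely. This is the behaviour conjectured for multi-particle diffusion limited aggregation, and the proof is a nonlinear form of the Mullins--Sekerka instability. We then identify the profile behind the tip. The thickness is asymptotic to $K_a$ times the square root of the time elapsed since the tip passed, which is Ivantsov's law for a needle crystal. In particular the area is of order $t^{3/2}$, whereas the radial solution of the Stefan problem has area of order $t$.
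\end{abstract}

\section{Introduction}

This paper concerns the following model for a crystal growing from a dilute gas. Fix $a\in(0,1)$, and let
$$W=\{(x,y)\in\mathbb Z^2:1\le y\le x\}.$$
The reflections of $W$ in its sides cover the plane, so one may picture one eighth of a crystal with the symmetry of the square. At time zero the aggregate is $A_0=\{(1,1)\}$, and the other sites of $W$ carry independent Poisson numbers of particles, of mean $a$. The particles move independently, jumping to each neighbouring site of $W$ at rate $1/2$.

We order $W$ coordinatewise. The aggregate $A_t$ will always be a finite \emph{staircase}, meaning that if it contains $z$ then it contains every site $z'\le z$ of $W$. Sites outside the aggregate are \emph{vacant}, and a vacant site is a \emph{corner} if adding it gives another staircase. We write $\xi_t(x)$ for the height of column $x$ of $A_t$, and set
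$$L_t=\max\{x:\xi_t(x)>0\},\qquad T_x=\inf\{t:L_t\ge x\}.$$
Thus $(L_t,1)$ is the \emph{tip} of the aggregate, and $T_x$ is the time at which the tip reaches column $x$. Growth takes place by three rules.
\begin{enumerate}
\item A particle at a vacant site $z$ is \emph{absorbed at $z$} if it jumps onto the aggregate, or if $z$ is added to the aggregate. In the second case we say that the particle is \emph{covered}.
\item A particle which is covered, or which jumps from a corner, is \emph{assigned} to the column of $z$. Any other absorbed particle is assigned to the column onto which it jumped.
\item A particle assigned to a column $x$ of current height $h$ is \emph{deposited} at the leftmost vacant site of row $h+1$, which joins the aggregate. If the column is full, that is $h=x$, the particle is discarded instead.
\end{enumerate}
Covered particles are deposited at once, one after another in the order of their absorption, so a single jump may set off a cascade.

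The site chosen in rule 3 is always a corner. A particle which hits the aggregate from a corner sticks where it is. Any other particle slides along the surface, away from the tip, up to the first corner. No mass is lost except in the full columns, which adjoin the diagonal and turn out to be a vanishing fraction of all columns. We record two consequences of the rules. If a particle is absorbed at $(x,y)$ and deposited at $(x^*,y^*)$, then
\begin{equation}\label{slide}
x^*\le x,\qquad y^*\ge y.
\end{equation}
Also, $L$ increases, by one, exactly when a particle jumps from $(L+1,1)$ to $(L,1)$. We call this a \emph{tip step}.

\subsection{Aggregation in one and two dimensions}

On the half line no sliding is needed, and the rules describe a barrier which advances by one unit for each particle that hits it or is overrun by it. This is the frictionless growth model of \cite{DT}, whose Brownian version appears in \cite{MZ}. For the Brownian version with $a<1$, Blore, Flynn and Hambly \cite{BFH} prove that the barrier is asymptotic to $K_a\sqrt t$, with Gaussian fluctuations, where $K_a>0$ solves
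\begin{equation}\label{Ka}
a=K_a\sqrt{2\pi}\,e^{K_a^2/2}\,(1-\Phi(K_a))
\end{equation}
and $\Phi$ is the standard normal distribution function.

In multi-particle diffusion limited aggregation (MDLA), a particle sticks at the site from which it hits the aggregate, and covered particles are lost. In one dimension MDLA is again diffusive for $a<1$ \cite{KS}, and it grows linearly for $a>1$ \cite{Sly}. In higher dimensions the diffusive regime is expected to disappear. A conjecture of Eldan, recorded in \cite{Sly}, states that MDLA on $\mathbb Z^d$, $d\ge2$, grows linearly at every positive density.

\subsection{The supercooled Stefan problem}

The continuum description of an aggregate which has no holes and conserves mass is the supercooled Stefan problem. The gas density $V$ solves
\begin{equation}\label{stefan}
\partial_tV=\tfrac12\Delta V \ \text{ outside the solid},\qquad V=0\ \text{ on its boundary},
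\end{equation}
it tends to $a$ far from the solid, and the boundary moves with normal velocity $\frac12|\nabla V|$. In one dimension the front $K_a\sqrt t$ is a solution. In the probabilistic formulation of \cite[Sections 1.2 and 1.3]{BFH}, this says that for a standard Brownian motion $B$,
\begin{equation}\label{fixed}
a\,\mathbb E\max_{0\le s\le1}\big(K_a\sqrt s+B_s\big)=K_a .
\end{equation}

In the plane there are explicit solutions of two very different kinds. Frank's solution \cite{Frank} is a disc grown from a point, with radius proportional to $\sqrt t$. Ivantsov's needle crystals \cite{Ivantsov,HC} are the parabolas
\begin{equation}\label{ivantsov}
|y|=K_a\sqrt{t-x/v},
\end{equation}
with the same constant $K_a$ and an arbitrary speed $v>0$. Mullins and Sekerka \cite{MS} observed that round and flat fronts are linearly unstable, because a protrusion collects more flux than its surroundings. In the physical theory of dendrites this instability turns a small crystal into a set of needles \cite{Langer}. The problem \eqref{stefan} is ill-posed, and does not determine which solution a particle system will follow.

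\subsection{Main Results}

Our first result is that the aggregate grows linearly however dilute the gas is. The lower bound on the speed holds on every macroscopic time interval.

\begin{theorem}\label{linear}
For every $a\in(0,1)$ there is a constant $v_a>0$ such that, almost surely as $T\to\infty$,
$$v_a(t-s)-o(T)\le L_t-L_s\le \frac a2(t-s)+o(T)\qquad\text{uniformly in }0\le s\le t\le T.$$
In particular $\liminf_{t\to\infty}L_t/t\ge v_a$ almost surely.
\end{theorem}

Our second result gives the profile of the resulting dendrite.

\begin{theorem}\label{profile}
For every $a\in(0,1)$ and $\epsilon>0$, almost surely,
$$\lim_{t\to\infty}\ \frac1{\sqrt t}\ \sup_{x\ge\epsilon t}\Big|\xi_t(x)-K_a\sqrt{(t-T_x)_+}\Big|=0 .$$
Moreover, there are constants $0<c_a<C_a<\infty$ such that almost surely $c_at^{3/2}\le|A_t|\le C_at^{3/2}$ for all large $t$.
\end{theorem}

This is Ivantsov's law \eqref{ivantsov}, with the actual arrival time $T_x$ of the tip in place of $x/v$. Started from a single site, the particle system therefore selects a needle crystal and not Frank's disc.

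Two questions are left open. We do not prove that $L_t/t$ converges. If it does, Theorem \ref{profile} gives an exact parabola as the limit shape. Nor do we prove Eldan's conjecture for MDLA itself. Our argument uses the absence of holes and overhangs, and MDLA has both.

\subsection{Related literature and outline}

The one-dimensional theory also covers the critical density $a=1$, where the growth exponent is $2/3$; see \cite{DT,BFH0} for frictionless growth and \cite{ENS} for MDLA. In higher dimensions, linear growth of MDLA was proved at densities close to one for a gas with exclusion in \cite{SS}, and for a Poisson gas with $a>1$ in \cite{Sly}, where an extension to $a>5/6$ in the plane is also described. A version with cascades is studied in \cite{PWZ}, and the relation between scaling limits of planar MDLA and \eqref{stefan} in \cite{NSZ}. Simplified models for the formation of arms, with one particle released at a time, are analysed in \cite{ACSS,LOP}.

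The closest model to ours is the pool model of \cite{CPZ}. There too the planar aggregate has no holes and conserves mass, but each absorbed particle is spread around the whole of a disc. For $a<1$ the radius of the pool is of order $\sqrt t$, up to logarithms. Theorem \ref{linear} shows that the outcome is different once the shape can respond to the flux. We know of no earlier derivation of Ivantsov's law from a particle system.

We use three tools from the one-dimensional theory. The first is the conditional Poisson law of the gas \cite{KS,Sly,CPZ}. The second is Sly's lower bound on the density by the particles which have always stayed ahead of the tip \cite{Sly}. The third is the operator $\Gamma$ of \cite{BFH}, which is a contraction when $a<1$.

Section \ref{secdensity} collects the properties of the gas density. Theorem \ref{linear} is proved in Section \ref{seclinear}. The idea is that a solid flat front can advance only as fast as the flux it receives, while a tip protruding by a single site is faster by a fixed factor. Each length scale must therefore enhance the flux at the tip, and enough scales together overcome any $a>0$. In Section \ref{secprofile} we prove Theorem \ref{profile}, by showing that sliding has no macroscopic effect and that each column then solves the one-dimensional problem. Some routine proofs are placed in the appendix.

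\section{The particle density}\label{secdensity}

Let $X$ be a single random walk on $W$, with generator $\frac12\Delta$, where $\Delta f(z)=\sum_{z'\sim z}(f(z')-f(z))$ and the sum is over neighbours in $W$. Let $S$ be a walk on $\mathbb Z$, started from $0$, which jumps in each direction at rate $1/2$. We write $\mathbf P$ and $\mathbf E$ for probabilities and expectations over these auxiliary walks, with the history of the aggregate held fixed. The letters $c,C$ denote absolute constants which may change from line to line, and subscripts indicate any further dependence.

\begin{lemma}\label{walk}
Two copies of $X$ started from ordered sites can be coupled so as to remain ordered. The walk started from $(x,y)$ can be coupled with $S$ so that its first coordinate is at least $x-S_s$ at every time $s$. For $T\ge1$ and $n\ge0$,
\begin{equation}\label{disp}
\mathbf P_z\Big(\sup_{s\le T}|X_s-z|_\infty\ge n\Big)\le Ce^{-n/\sqrt T}.
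\end{equation}
\end{lemma}

The relative density of the gas is
$$u_t(z)=\mathbf P_z\big(X_s\notin A_{t-s}\text{ for all }0\le s\le t\big).$$
It vanishes on $A_t$, and solves $\partial_tu=\frac12\Delta u$ at each site for as long as that site is vacant. Since $A_t$ increases, $u_t(z)$ is non-increasing in $t$. Together with the first part of Lemma \ref{walk}, this gives two properties which we use repeatedly:
\begin{equation}\label{props}
\Delta u_t\le0\ \text{ on }W\setminus A_t,\qquad u_t(x,y)\text{ is non-decreasing in }x\text{ and in }y .
\end{equation}

Each absorption has a time $s$ and a \emph{type} $(z,z')$. Here $z$ is the site at which the particle is absorbed, and $z'$ is the site to which it jumps, with $z'=z$ for a covered particle. We work in the filtration generated by these times and types, and write $\tau_z$ for the time at which $z$ is added.

\begin{lemma}\label{poisson}
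Jumps from a vacant site $z$ onto a given occupied neighbour occur at rate $\frac a2u_t(z)$. When a site $z$ is added, the number of particles covered is Poisson with mean $au_{\tau_z-}(z)$, conditionally on all previous absorptions. For a predictable weight $w_s(z,z')\ge0$, let $\mathcal N_t(w)$ be the total weight of the absorptions up to time $t$, and set
$$\Lambda_t(w)=\frac a2\int_0^t\sum_{\substack{z\notin A_s,\ z'\in A_s\\ z\sim z'}}w_s(z,z')u_s(z)\,\mathrm ds+a\sum_{z\in A_t\setminus A_0}w_{\tau_z}(z,z)u_{\tau_z-}(z).$$
Then
\begin{equation}\label{doob}
\mathbb E\sup_{t\le T}|\mathcal N_t(w)-\Lambda_t(w)|^2\le4\,\mathbb E\Lambda_T(w^2).
\end{equation}
Moreover $\Lambda_t(w)/a$ is the sum, over all starting sites outside $A_0$, of the $\mathbf E$-expected weight of the first meeting of $X$ with the growing aggregate, counted only if it occurs by time $t$.
\end{lemma}

Both lemmas are proved in Appendix \ref{app}. Tip steps occur at rate at most $a/2$, and $A_t\subset\{x\le L_t\}$, so the process is defined for all time. The upper bound in Theorem \ref{linear} also follows.

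All error terms below hold almost surely as $T\to\infty$, uniformly over times in $[0,T]$. A martingale $M$ with $\mathbb E\sup_{t\le T}M_t^2=O(T^{3/2})$ is $o(T)$ in this sense, by the Borel--Cantelli lemma along $T=2^n$.

\section{Linear growth of the tip}\label{seclinear}

We measure the gradient of the density at distance $n\ge1$ ahead of the tip by
$$\varphi_t(n)=\frac{u_t(L_t+n,1)}n,\qquad Y_t=\varphi_t(1).$$
Tip steps occur at rate $\frac a2Y_t$. On the bottom row, the vertical part of $\Delta u_t$ is $u_t(x,2)-u_t(x,1)\ge0$. By \eqref{props}, the function $n\mapsto u_t(L_t+n,1)$ is therefore concave and non-decreasing on $n\geq0$, and it vanishes at $0$. Hence
\begin{equation}\label{concave}
\varphi_t(n)\text{ is non-increasing in }n,\qquad n\varphi_t(n)\text{ is non-decreasing in }n.
\end{equation}
Between tip steps $\varphi_t(n)$ is continuous and non-increasing in $t$. At a tip step $\varphi_t(n)=\frac{n+1}n\varphi_{t-}(n+1)$, so that
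\begin{equation}\label{step}
\varphi_{t-}(n)\le\varphi_t(n)\le\Big(1+\frac1n\Big)\varphi_{t-}(n).
\end{equation}

\subsection{The depleted layer}

The width of the depleted layer ahead of the tip is controlled by the quantities
$$Z_t=\max_{0\le s\le t}\big(S_t-S_s-(L_t-L_s)\big),\qquad m_t=\mathbf EZ_t,\qquad q_t=\mathbf E\big(Z_t(Z_t+1)\big).$$

\begin{lemma}\label{layer}
For all $t\geq0$ and $n\ge1$,
\begin{equation}\label{lower}
\frac1{\varphi_t(n)}\le2n+4m_t\le 2n+8\sqrt t .
\end{equation}
Furthermore $q_t\le m_t+Cm_t^{1/2}(1+t)^{3/4}$, and
\begin{equation}\label{kingman}
q_t=t-2\int_{(0,t]}m_{r-}\,\mathrm dL_r .
\end{equation}
\end{lemma}

\begin{proof}
A walk whose first coordinate exceeds $L_{t-s}$ at each time $s$ avoids the aggregate. By Lemma \ref{walk} and time reversal of $S$, we have $u_t(L_t+n,1)\ge\mathbf P(Z_t<n)$. For $n'=n+\lfloor2m_t\rfloor>2m_t$, Markov's inequality then gives $\varphi_t(n)\ge\varphi_t(n')\ge1/(2n')$. Since $Z_t$ is stochastically smaller than $\max_{s\le t}S_s$, we have $m_t\le2\sqrt t$ and $\mathbf EZ_t^3\le C(1+t)^{3/2}$. This proves \eqref{lower}, and the bound on $q_t$ follows by the Cauchy--Schwarz inequality.

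The process $Z$ is $S-L$ reflected at zero. It moves up and down at rate $1/2$, and also moves down at each tip step, with downward moves suppressed at $0$. The random moves give $Z(Z+1)$ drift $1$ in every state, and a tip step decreases it by $2Z$. This gives \eqref{kingman}, which is the second moment identity for a queue \cite{Kingman}.
\end{proof}

By \eqref{lower}, $\int_0^\infty Y_t\,\mathrm dt=\infty$, and so $L_t\to\infty$. The identity \eqref{kingman} says that the speed of the tip multiplied by the width of the layer is at most $1/2$ on average. The main step of this section is to show that this product would be larger if the tip were slow.

\begin{proposition}\label{key}
There is a constant $C_a$ such that, uniformly in $0\le s\le t\le T$,
$$t-s\le\int_{(s,t]}m_{r-}\,\mathrm dL_r+C_a(L_t-L_s)+o(T).$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{linear}]
Combining Proposition \ref{key} with \eqref{kingman} gives
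\begin{equation}\label{almost}
t-s\le q_s-q_t+2C_a(L_t-L_s)+o(T),
\end{equation}
so it is enough to show that $\sup_{t\le T}q_t=o(T)$. Suppose that $q_t\ge2\epsilon T$ for some $t\le T$. As $q$ starts from zero and jumps only downwards, there is an $s<t$ with $q_s=\epsilon T$ and $q\ge\epsilon T$ on $[s,t]$. By Lemma \ref{layer}, $m\ge c_\epsilon\sqrt T$ on this interval. Since $\int_{(0,T]}m_{r-}\mathrm dL_r\le T/2$, it follows that $L_t-L_s\le C_\epsilon\sqrt T$. Now \eqref{almost} gives $0\le-\epsilon T+o(T)$, which is false for large $T$.
\end{proof}

\subsection{The density near the tip}

The two lemmas here are deterministic consequences of \eqref{props}, and we drop the time from the notation. Fix an integer $\ell\ge3$ and suppose that $L>5\ell$, so that the diagonal plays no part. We say that the aggregate is \emph{flat} at scale $\ell$ if $(L-\ell+1,\ell)\in A$, and that the tip \emph{protrudes} if $(L,2)\notin A$. The gradient gained between the scales $3\ell$ and $\ell$ is
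$$\delta(\ell)=\varphi(\ell)-\varphi(3\ell)\ge0 .$$

\begin{lemma}\label{geom}
\begin{enumerate}
\item[(i)] For $0\le n\le2\ell$ and $1\le y\le2\ell$, we have $0\le u(L+n,y)-n\varphi(3\ell)\le C\ell\delta(\ell)$.
\item[(ii)] If the aggregate is not flat at scale $\ell$, then $\varphi(\ell)\le C\delta(\ell)$.
\item[(iii)] If the tip protrudes, then $Y-\varphi(\ell)\ge Y/64$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g(n,y)=u(L+n,y)-n\varphi(3\ell)$ on $[0,3\ell]\times[1,4\ell]$. By \eqref{props} and \eqref{concave}, $g$ is non-negative and non-decreasing in $y$, and it is superharmonic where $0<n<3\ell$ and $y<4\ell$. Start the walk from $(n,y)=(\ell,1)$. By the invariance principle, with probability at least $c$ it does the following before leaving this region. It climbs to height $3\ell$ and then, staying between the heights $2\ell$ and $4\ell$, it visits $n=2\ell$ and finally exits at $n=0$. Such a path meets $\{n\}\times[2\ell,4\ell)$ for each $n\le2\ell$. Optional stopping at this segment gives $\ell\delta(\ell)=g(\ell,1)\ge c\,g(n,2\ell)$.

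(ii) Every site of the square $(L-\ell,L+\ell)\times(\ell,3\ell)$ is vacant. The walk from its centre leaves through the right side with probability $1/4$, so $u(L,2\ell)\ge\ell\varphi(\ell)/4$. Now apply (i) with $n=0$.

(iii) The function $\tilde g(n,y)=u(L+n,y)-n\varphi(\ell)$ is non-negative for $0\le n\le2$, and superharmonic at $(1,1)$ and $(1,2)$. Also $u$ is superharmonic at the vacant site $(L,2)$. Therefore
\[Y-\varphi(\ell)=\tilde g(1,1)\ge\frac{\tilde g(1,2)}4\ge\frac{u(L,2)}{16}\ge\frac{u(L+1,2)}{64}\ge\frac Y{64}.\qedhere\]
\end{proof}

We next compare the rate of the tip with the flux into the rows beside it. Let $Q=(L-\ell,L+\ell]\times[1,\ell]$, let $\sigma=\ell(\ell+1)/2$, and let $\psi(y)=(\ell+1-y)_+/\sigma$. Then $\psi$ is non-increasing and $\sum_{y\ge1}\psi(y)=1$. Writing $\nu(z)$ for the number of occupied neighbours of $z$, we set
$$F=\sum_{z=(x,y)\in Q\setminus A}\psi(y)\nu(z)u(z),\qquad E=-\sum_{z\in Q\setminus A}\Delta u(z)\ge0 .$$

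\begin{lemma}\label{flux}
We have
$$Y\one_{\{\mathrm{flat}\}}-F\ \ge\ \frac{\varphi(\ell)}{64}\one_{\{\mathrm{protrudes}\}}-C\delta(\ell)-E .$$
\end{lemma}

\begin{proof}
For $1\le n,k\le\ell$, sum $\Delta u$ over the vacant sites of $(L-\ell,L+n]\times[1,k]$. An edge across the left side joining two vacant sites contributes a non-positive amount, by \eqref{props}. Since $\nu$ vanishes to the right of column $L+1$, we obtain
\begin{align*}
\sum_{z\in Q\setminus A,\ y\le k}\nu(z)u(z)\le{}&\sum_{y\le k}\big(u(L+n+1,y)-u(L+n,y)\big)\\
&+\sum_{L-\ell<x\le L+\ell}\big(u(x,k+1)-u(x,k)\big)+E .
\end{align*}
Average over $n$, sum over $k$ and divide by $\sigma$. The differences telescope, and
$$F\le\sum_y\psi(y)\frac{u(L+\ell+1,y)-u(L+1,y)}\ell+\frac1\sigma\sum_{L-\ell<x\le L+\ell}\big(u(x,\ell+1)-u(x,1)\big)+E .$$
By Lemma \ref{geom}(i), the first sum is at most $\varphi(3\ell)+C\delta(\ell)$. Each term of the second sum is at most $C\ell\delta(\ell)$, where for $x<L$ we first bound it by $u(L,\ell+1)$. Hence $F\le\varphi(\ell)+C\delta(\ell)+E$. Using parts (ii), (iii) and again (ii) of Lemma \ref{geom},
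\[Y\one_{\{\mathrm{flat}\}}-\varphi(\ell)\ge\big(Y-\varphi(\ell)\big)\one_{\{\mathrm{flat}\}}-C\delta(\ell)\ge\frac{\varphi(\ell)}{64}\one_{\{\mathrm{protrudes}\}}-C\delta(\ell).\qedhere\]
\end{proof}

\subsection{Instability of a flat front}

Let $\Pi=\Pi(s,t)$ be the amount of time in $[s,t]$ during which the tip protrudes. Since $L_t\to\infty$, we may assume in this subsection that $L$ exceeds any fixed constant. The initial period on which this fails contributes only $O(1)$ to each estimate.

\begin{lemma}\label{protrude}
We have $t-s\le40\,\Pi+o(T)$.
\end{lemma}

\begin{proof}
Let $\Theta_r=\one_{\{\mathrm{protrudes}\}}/Y_r$. It is non-decreasing between absorptions, and it is $O(\sqrt T)$ by \eqref{lower}.

When the tip does not protrude, $\Theta=0$. A tip step which covers no particle then occurs at rate $\frac a2Ye^{-aY}$, and by \eqref{step} it raises $\Theta$ to at least $1/(2Y)$.

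When the tip protrudes, $\Theta$ can decrease only if $(L+1,1)$ or $(L,2)$ is added, and it then decreases by at most $1/Y$. By \eqref{slide}, the cascade responsible must begin with a jump from one of these two sites. By \eqref{props}, $u(L,2)\le u(L+1,2)\le3Y$, so such jumps occur at total rate at most $\frac{7a}2Y$.

We weight these two families of jumps by $1/(2Y_{r-})$ and $1/Y_{r-}$, and compensate. The resulting martingales have predictable variation at most $C\int_0^T\mathrm dr/Y_r=O(T^{3/2})$. Therefore
$$\frac a{4e}(t-s-\Pi)-\frac{7a}2\Pi\le\Theta_t-\Theta_s+o(T)=o(T),$$
and the result follows because $1+14e<40$.
\end{proof}

Now fix an integer $J\ge1$, and set
$$R=3^{J+1},\qquad\omega_r=\frac1{\varphi_r(R)},\qquad I=\int_s^t\omega_rY_r\,\mathrm dr .$$
By \eqref{concave} and \eqref{lower}, $\omega Y\le R$ and $\omega=O(\sqrt T)$. Compensating the tip steps therefore gives
\begin{equation}\label{Icomp}
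\int_{(s,t]}\omega_{r-}\,\mathrm dL_r=\frac a2I+o(T).
\end{equation}
We write $U\preceq U'$ to mean that $U\le U'+C_{a,J}(L_t-L_s)+o(T)$. The next lemma shows that time spent protruding forces a gain in the gradient at every scale.

\begin{lemma}\label{scale}
For each $\ell\in\{3,9,\dots,3^J\}$,
$$\frac{\Pi}{64}\preceq C\int_s^t\omega_r\delta_r(\ell)\,\mathrm dr+\frac\ell RI .$$
\end{lemma}

\begin{proof}
\underline{Step 1:} We show that $\int_s^t\omega_rE_r\,\mathrm dr\preceq0$. Let $M_r$ be the sum of $u_r$ over the box $Q$ at time $r$. By \eqref{props} and Lemma \ref{geom}(i), $Y\le M\le C_JY$. Consequently
\begin{equation}\label{omegaM}
\omega M\le C_J .
\end{equation}
Between absorptions $\dot M=-E/2$, so that $\omega E\le-C_J\frac{\mathrm d}{\mathrm dr}\log M$. The process $\log M$ jumps upwards only at tip steps, and then by at most $C_J$, by \eqref{step}. It is also $O(\log T)$ in absolute value, by \eqref{lower}. Its total decrease over $[s,t]$ is thus at most $C_J(L_t-L_s)+O(\log T)$, as required.

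\underline{Step 2:} We consider how far the rows lag behind the tip. Let $d_r(y)$ be the number of vacant sites of row $y$ in the columns $(L_r-\ell,L_r]$, and let
$$\Psi_r=\sum_{y\le\ell}\psi(y)d_r(y)\in[0,\ell].$$
At a tip step, we first shift this range of columns by one and then add the new sites. The shift does not decrease any $d(y)$, and if the aggregate is flat it increases each of them by one. By \eqref{slide}, a particle absorbed at time $r$ at $(x,y)$ decreases $\Psi$ by at most $\psi(y)\one_{\{x>L_{r-}-\ell\}}$. We give this absorption the weight $w=\omega_{r-}\psi(y)\one_{\{x>L_{r-}-\ell\}}$. Then
$$\int_{(s,t]}\omega_{r-}\,\mathrm d\Psi_r\ge\int_{(s,t]}\omega_{r-}\one_{\{\mathrm{flat\ at\ }r-\}}\,\mathrm dL_r-\big(\mathcal N_t(w)-\mathcal N_s(w)\big).$$

The first part of $\Lambda(w)$ is $\frac a2\int\omega F\,\mathrm dr$. In the second part each term is at most $C_J$, by \eqref{omegaM}, and there are at most $\ell(L_t-L_s+\ell)$ non-zero terms in $(s,t]$. Since $\omega F\le C_J$ and $\omega=O(\sqrt T)$, we also have $\mathbb E\Lambda_T(w^2)=O(T^{3/2})$. Applying Lemma \ref{poisson}, and compensating the tip steps as in \eqref{Icomp}, we find that
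\begin{equation}\label{balance}
\frac a2\int_s^t\omega_r\big(Y_r\one_{\{\mathrm{flat}\}}-F_r\big)\mathrm dr\preceq\int_{(s,t]}\omega_{r-}\,\mathrm d\Psi_r .
\end{equation}

\underline{Step 3:} By \eqref{step}, the weight $\omega$ decreases only at tip steps, and then by at most $\omega_{r-}/R$. Integrating by parts and using \eqref{Icomp},
$$\int_{(s,t]}\omega_{r-}\,\mathrm d\Psi_r=\omega_t\Psi_t-\omega_s\Psi_s-\int_{(s,t]}\Psi_r\,\mathrm d\omega_r\le\frac a2\cdot\frac\ell RI+o(T).$$
We insert this in \eqref{balance}, and bound the left side from below by Lemma \ref{flux} and Step 1. The result follows since $\omega\varphi(\ell)\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We sum Lemma \ref{scale} over its $J$ scales. The gains telescope, so $\sum_\ell\delta(\ell)\le Y$, while $\sum_\ell\ell\le R$. Hence $J\Pi\preceq CI$. By \eqref{Icomp} and \eqref{lower}, $\frac a2I\preceq4\int_{(s,t]}m_{r-}\mathrm dL_r$. Together with Lemma \ref{protrude}, this gives
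$$t-s\preceq\frac C{aJ}\int_{(s,t]}m_{r-}\,\mathrm dL_r .$$
The constant $C$ does not depend on $J$, so we may choose $J\ge C/a$.
\end{proof}

\begin{remark}
This section used little about the sliding rule. Theorem \ref{linear} holds for any rule which preserves the staircase property, satisfies \eqref{slide}, adds at most one site for each absorbed particle, and adds $(L+1,1)$ when a particle jumps from there onto the tip. In particular covered particles may be lost, as they are in MDLA.
\end{remark}

\section{The thickness of the dendrite}\label{secprofile}

In this section we prove the following uniform version of the first part of Theorem \ref{profile}.

\begin{theorem}\label{uniform}
For every $\epsilon_0>0$, almost surely,
$$\sup_{t\le T}\ \sup_{x\ge\epsilon_0T}\Big|\xi_t(x)-K_a\sqrt{(t-T_x)_+}\Big|=o(\sqrt T).$$
\end{theorem}

As $\epsilon_0$ is arbitrary, we may let $T\to\infty$ along powers of two. From now on constants may depend on $a$, and $T$ is large enough that $L_T\le T/2$. We begin with a bound on the area.

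\begin{lemma}\label{area}
Almost surely, for large $T$ we have $|A_T|\le CT^{3/2}$, and $\xi_T(x)\le CT^{3/2}/x$ for every $x$.
\end{lemma}

\begin{proof}
Suppose that $(x,y)$ is within $\ell^\infty$-distance $n$ of $A_T$. Then $x\le L_T+n$, and either $y\le n$ or $(x-n,y-n)\in A_T$. Counting along lines parallel to the diagonal, there are at most $n(L_T+n)$ vacant sites of this kind. The last part of Lemma \ref{poisson} and \eqref{disp} now give
$$\Lambda_T(1)\le a|A_T|+C\sqrt T\,(L_T+\sqrt T).$$
In particular $\mathbb E\Lambda_T(1)\le CT^2$. By \eqref{doob} and the Borel--Cantelli lemma, $\mathcal N_T(1)\le\Lambda_T(1)+T^{9/8}$ for large $T$. Since $|A_T|\le1+\mathcal N_T(1)$ and $a<1$, the first bound follows. The second holds because a staircase has $|A_T|\ge x\xi_T(x)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{profile}]
Given Theorem \ref{uniform} and Lemma \ref{area}, only the lower bound on the area remains. By Theorem \ref{linear}, the columns $x\in[v_at/6,v_at/3]$ have $T_x\le t/2$ for large $t$. By Theorem \ref{uniform}, each of them has height at least $K_a\sqrt t/2$.
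\end{proof}

\subsection{Comparison with one-dimensional barriers}

Fix $\epsilon\in(0,1/4)$. By Lemma \ref{area}, up to time $T$ the columns $x\ge\epsilon T/2$ have height at most $C_\epsilon\sqrt T$. They are therefore not full, and their heights are non-increasing in $x$.

We regard each of these columns as a barrier for a one-dimensional gas. Following \cite{BFH}, we set
$$\Gamma_t(x)=a\,\mathbf E\max_{T_x\le s\le t}\big(\xi_s(x)+S_{s-T_x}\big)\quad\text{for }t\ge T_x,$$
and $\Gamma_t(x)=0$ for $t<T_x$. Consider reflected walks on $\{1,2,\dots\}$, started with density $a$. They still have density $a$ at time $T_x$, and after that time the barrier is met before any reflection. Hence $\Gamma_t(x)$ is the expected number of these walks which meet $[1,\xi_s(x)]$ at some time $s\le t$. In particular $\Gamma_t(x)$ is non-increasing in $x$. Doob's inequality gives, for $t\le t'$,
\begin{equation}\label{incr}
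0\le\Gamma_{t'}(x)-\Gamma_t(x)\le a\big(\xi_{t'}(x)-\xi_t(x)\big)+2\sqrt{t'-t}.
\end{equation}

We group the columns into windows $I_j=(jk,(j+1)k]$ of width $k=\lfloor T^{3/4}\rfloor$. Let $\mathcal J=\{j:\epsilon T\le jk\le T\}$, and write $\langle\cdot\rangle$ for the average over $j\in\mathcal J$. We define
$$f_j(t)=\xi_t(jk),\qquad\gamma_j(t)=\Gamma_t(jk),\qquad H_j(t)=\frac1k\sum_{x\in I_j}\xi_t(x),$$
and let $kN_j(t)$ be the number of particles assigned to columns of $I_j$ by time $t$. Clearly $f_{j+1}\le H_j\le f_j$.

\begin{lemma}\label{sandwich}
Uniformly in $j\in\mathcal J$ and $t\le T$,
$$\gamma_{j+2}(t)-o(\sqrt T)\le N_j(t)\le\gamma_{j-1}(t)+o(\sqrt T).$$
\end{lemma}

\begin{proof}
Let $w_j$ be the indicator that an absorption is assigned to $I_j$. As $\sum_j\mathbb E\Lambda_T(w_j)\le CT^2$, the bound \eqref{doob} shows that eventually $|kN_j(t)-\Lambda_t(w_j)|\le T^{9/8}=o(k\sqrt T)$ for all $j$ and $t$. It remains to estimate $\Lambda_t(w_j)$, for which we use the last part of Lemma \ref{poisson}.

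Let $r=T^{5/8}$. By \eqref{disp}, the paths which meet $A_T$ and move further than $r$ from their starting point have total mass $o(1)$. The same is true for the walk on the half plane $\{y\ge1\}$. Any other path which meets the aggregate within one column of $I_j$ stays away from the diagonal, and stays between the columns $(j-1)k$ and $(j+2)k$. We may therefore compute with the half-plane walk, whose height is a reflected walk on $\{1,2,\dots\}$.

A remaining path which is assigned to $I_j$ starts within $r+1$ columns of $I_j$, and its height meets the barrier $f_{j-1}$. Conversely, suppose that a remaining path starts in $I_j$, more than $r+1$ columns from either end, and that its height meets $f_{j+2}$ by time $t$. Then it has met the aggregate, and it is assigned to $I_j$. Hence
$$(k-2r-4)\gamma_{j+2}(t)-o(1)\le\Lambda_t(w_j)\le(k+2r+4)\gamma_{j-1}(t)+o(1).$$
Since $r=o(k)$ and $\gamma_{j-1}\le C_\epsilon\sqrt T$, the result follows.
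\end{proof}

The non-negative quantities $O_j(t)=(f_{j-1}-f_{j+2}+\gamma_{j-1}-\gamma_{j+2})(t)$ telescope, so that $\langle O_j(t)\rangle\le C_\epsilon\sqrt T/|\mathcal J|=o(\sqrt T)$. Thus, uniformly in $t\le T$,
\begin{equation}\label{close}
\big\langle|H_j(t)-f_j(t)|+|N_j(t)-\gamma_j(t)|\big\rangle=o(\sqrt T).
\end{equation}
Without sliding we would have $H_j=N_j$, and each column would be an approximate fixed point of $\Gamma$. To control sliding we use the following consequence of rule 3:
\begin{equation}\label{level}
\begin{minipage}{0.85\textwidth}
if a particle assigned to column $x$ is deposited in column $x^*$, then just before the deposit the columns $x^*,\dots,x$ all have the same height.
\end{minipage}
\end{equation}

\subsection{Absence of jumps}

For an integer $p$ we use the time grid $t_i=iT/p$, $0\le i\le p$.

\begin{lemma}\label{nojump}
For each $\eta>0$ there is a $p\ge4/\eta^2$ such that, almost surely for large $T$, all but a fraction $\eta$ of the indices $j\in\mathcal J$ satisfy
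\begin{equation}\label{smallinc}
\max_{i<p}\big(f_j(t_{i+1})-f_j(t_i)\big)\le\eta\sqrt T .
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$, and write $D_j=f_j(t_{i+1})-f_j(t_i)$ and $\mu_i(\lambda)=\langle D_j\one_{\{D_j>\lambda\}}\rangle$. Take $\lambda\ge\lambda_0:=2\sqrt{T/p}$, and consider a maximal run $j_1\le j<j_2$ of indices in $\mathcal J$ with $D_j>\lambda$. Then $D_{j_2}\le\lambda$.

A particle deposited in these windows during $(t_i,t_{i+1}]$ was assigned either to one of them, or to a column to the right of $j_2k$. In the second case, \eqref{level} shows that it lands in the row just above the current height of column $j_2k$. There are at most $\lambda+1$ such rows, so each column receives at most $\lambda+1$ such particles. Therefore
$$\sum_{j_1\le j<j_2}\big(H_j(t_{i+1})-H_j(t_i)\big)\le\sum_{j_1\le j<j_2}\big(N_j(t_{i+1})-N_j(t_i)+\lambda+1\big).$$
We sum over the runs, and apply \eqref{close} and \eqref{incr}. With $b=2/(1-a)$, this gives
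$$\mu_i(\lambda)\le b\lambda\big\langle\one_{\{D_j>\lambda\}}\big\rangle+o(\sqrt T).$$

An inequality of this form improves itself, as in Gehring's lemma \cite{Gehring}. Splitting according to whether $D_j>2b\lambda$, we have
$$\lambda\big\langle\one_{\{D_j>\lambda\}}\big\rangle\le\mu_i(\lambda)-\mu_i(2b\lambda)+\frac{\mu_i(2b\lambda)}{2b}.$$
Hence $\mu_i(2b\lambda)\le\theta\mu_i(\lambda)+o(\sqrt T)$, where $\theta=(b-1)/(b-\frac12)<1$. We iterate this $n$ times and sum over $i$, to obtain
$$\sum_{i<p}\mu_i\big((2b)^n\lambda_0\big)\le\theta^n\langle f_j(T)\rangle+o(\sqrt T)\le C_\epsilon\theta^n\sqrt T+o(\sqrt T).$$
Choose $n$ with $C_\epsilon\theta^n<\eta^2$, and then $p$ with $(2b)^n\lambda_0\le\eta\sqrt T$. Markov's inequality completes the proof.
\end{proof}

\subsection{The effect of sliding}

The net mass per column which window $j$ has received by sliding is $G_j=H_j-N_j$. Suppose that two windows have the same height. The one on the left has absorbed more particles, so it has the smaller value of $G$. Sliding therefore moves mass from larger to smaller values of $G$, and cannot create an imbalance. The next lemma makes this precise.

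\begin{lemma}\label{energy}
Uniformly in $t\le T$, we have $\langle G_j(t)_+\rangle=o(\sqrt T)$.
\end{lemma}

\begin{proof}
Fix $\eta>0$, and take $p$ from Lemma \ref{nojump}. Call $j$ \emph{regular} if it satisfies \eqref{smallinc} and $O_j(t_i)\le\eta\sqrt T$ for all $i\le p$. For large $T$, at most a fraction $2\eta$ of the indices are not regular.

We follow the deposits one at a time, counting a particle in $N$ at the moment when it is deposited. Let $j$ be regular. At every stage between $t_i$ and $t_{i+1}$, each column of $I_j$ has height within $\eta\sqrt T$ of $f_j(t_i)$. By Lemma \ref{sandwich} and \eqref{incr}, $N_j$ is within $4\eta\sqrt T$ of $\gamma_j(t_i)$ at every such stage.

Let $\mathcal E=\sum_{j\in\mathcal J}(G_j)_+^2$, which is initially zero. It can increase only when a particle assigned to a window $j'\in\mathcal J$ is deposited in a window $j\in\mathcal J$ with $j<j'$. In this case $G_j$ increases by $1/k$ and $G_{j'}$ decreases by $1/k$, so $\mathcal E$ increases by at most
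$$\frac2k(G_j-G_{j'})_++\frac2{k^2}.$$

Suppose that $j$ and $j'$ are both regular. By \eqref{level}, $H_j-H_{j'}\le4\eta\sqrt T$. Since $\gamma_{j'}\le\gamma_j$, we also have $N_{j'}-N_j\le8\eta\sqrt T$. Thus $G_j-G_{j'}\le12\eta\sqrt T$, and the number of such deposits is at most $C_\epsilon|\mathcal J|k\sqrt T$.

Each window is involved in at most $k(H_j(T)+N_j(T))\le C_\epsilon k\sqrt T$ deposits. There are therefore at most $C_\epsilon\eta|\mathcal J|k\sqrt T$ deposits for which $j$ or $j'$ is not regular, and for these we use $|G|\le C_\epsilon\sqrt T$. Altogether $\mathcal E\le C_\epsilon\eta|\mathcal J|T$ up to time $T$. As $\eta$ is arbitrary, the result follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{corollary}\label{approx}
There is a constant $C$, which does not depend on $\epsilon$, such that almost surely for large $T$,
$$\sup_{t\le T}\big\langle|f_j(t)-\gamma_j(t)|\big\rangle\le C\epsilon\sqrt T .$$
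\end{corollary}

\begin{proof}
By \eqref{incr}, $\gamma_j(T)\le af_j(T)+2\sqrt T$. Lemma \ref{energy} and \eqref{close} then give
$$\big\langle\big((1-a)f_j(T)-2\sqrt T\big)_+\big\rangle=o(\sqrt T).$$
As the heights are non-increasing in $x$, eventually $\xi_T(x)\le3\sqrt T/(1-a)$ for $x\ge2\epsilon T$. The same argument with $\epsilon/2$ in place of $\epsilon$ extends this bound to $x\ge\epsilon T$.

Let $j_0=\min\mathcal J$. Then $-k\sum_{j\in\mathcal J}G_j(t)$ is the number of particles which were assigned to the windows and deposited to their left. By \eqref{level}, this is at most $j_0k(f_{j_0}(T)+1)\le C\epsilon T^{3/2}$. Hence $\langle G_j(t)\rangle\ge-C\epsilon\sqrt T$. Since $|G|=2G_+-G$, the result follows from Lemma \ref{energy} and \eqref{close}.
\end{proof}

\subsection{Identification of the profile}

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $0<\zeta<\min(\epsilon_0,1)/5$, and fix a grid with $p\ge4/\zeta^2$. Call a column $jk$, $j\in\mathcal J$, \emph{good} if $|f_j(t_i)-\gamma_j(t_i)|\le\zeta\sqrt T$ for all $i\le p$. By Corollary \ref{approx} and Markov's inequality, we can choose $\epsilon\le\zeta$ so small that eventually all but a fraction $\zeta$ of these columns are good.

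Let $x$ be good. By \eqref{incr}, its height increases by at most $3\zeta\sqrt T/(1-a)$ on each interval of the grid. Using \eqref{incr} again, we deduce that
\begin{equation}\label{nearfixed}
\sup_{t\le T}|\xi_t(x)-\Gamma_t(x)|\le C\zeta\sqrt T .
\end{equation}
On the other hand, \eqref{fixed} and Donsker's theorem, with Doob's inequality for uniform integrability, give
$$\sup_{s\le T}\Big|a\,\mathbf E\max_{r\le s}\big(K_a\sqrt r+S_r\big)-K_a\sqrt s\Big|=o(\sqrt T).$$
Write $\rho(x)=\sup_{t\le T}|\xi_t(x)-K_a\sqrt{(t-T_x)_+}|$. If we replace $\xi_s(x)$ by $K_a\sqrt{s-T_x}$ in the definition of $\Gamma_t(x)$, its value changes by at most $a\rho(x)$. With \eqref{nearfixed}, this gives $\rho(x)\le a\rho(x)+C\zeta\sqrt T+o(\sqrt T)$. Since $a<1$, we conclude that $\rho(x)\le C\zeta\sqrt T$ for every good column.

Finally let $x\ge\epsilon_0T$ be arbitrary. If $x>T/2$ then $\rho(x)=0$. Otherwise there are good columns $x_-\le x\le x_+$ within $2\zeta T$ of $x$. Applying Theorem \ref{linear} between the times $t\wedge T_{x_-}$ and $t\wedge T_{x_+}$, we find that for all $t\le T$,
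$$0\le(t-T_{x_-})_+-(t-T_{x_+})_+\le\frac{4\zeta T}{v_a}+o(T).$$
Both $\xi_t(x)$ and $(t-T_x)_+$ lie between their values at $x_+$ and at $x_-$. Hence $\rho(x)\le C\sqrt{\zeta T}$ for large $T$. As $\zeta$ was arbitrary, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACSS} A. Asselah, E. Cirillo, E. Scoppola and B. Scoppola, \emph{On diffusion limited deposition}, arXiv:1505.03892.

\bibitem{BFH0} T. Blore, D.G.M. Flynn and B. Hambly, \emph{Particle systems and the supercooled Stefan problem with non-integrable initial data}, arXiv:2507.16703.

\bibitem{BFH} T. Blore, D.G.M. Flynn and B. Hambly, \emph{Particle systems and the supercooled Stefan problem: Long time behaviour and fluctuations}, arXiv:2611.17200.

\bibitem{CPZ} Z. Cai, E. B. Procaccia and Y. Zhang, \emph{Pool model: a mass preserving multi particle aggregation process}, arXiv:2604.14851.

\bibitem{DT} A. Dembo and L.-C. Tsai, \emph{Criticality of a randomly-driven front}, Arch. Ration. Mech. Anal., 233 (2019).

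\bibitem{ENS} D. Elboim, D. Nam and A. Sly, \emph{The critical one-dimensional multi-particle DLA}, arXiv:2009.02761.

\bibitem{Frank} F. C. Frank, \emph{Radially symmetric phase growth controlled by diffusion}, Proc. Roy. Soc. London Ser. A, 201 (1950).

\bibitem{Gehring} F. W. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math., 130 (1973).

\bibitem{HC} G. Horvay and J. W. Cahn, \emph{Dendritic and spheroidal growth}, Acta Metall., 9 (1961).

\bibitem{Ivantsov} G. P. Ivantsov, \emph{Temperature field around a spherical, cylindrical and needle-shaped crystal growing in a supercooled melt}, Dokl. Akad. Nauk SSSR, 58 (1947).

\bibitem{KS} H. Kesten and V. Sidoravicius, \emph{A problem in one-dimensional diffusion-limited aggregation (DLA) and positive recurrence of Markov chains}, Ann. Probab., 36 (2008).

\bibitem{Kingman} J. F. C. Kingman, \emph{Some inequalities for the queue $GI/G/1$}, Biometrika, 49 (1962).

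\bibitem{Langer} J. S. Langer, \emph{Instabilities and pattern formation in crystal growth}, Rev. Modern Phys., 52 (1980).

\bibitem{LOP} O. Louidor, C. Oh and E. B. Procaccia, \emph{A toy model for DLA arm growth in a wedge}, arXiv:2208.09835.

\bibitem{MZ} V. A. Malyshev and A. A. Zamyatin, \emph{Accumulation on the boundary for one-dimensional stochastic particle system}, arXiv:1112.6257.

\bibitem{MS} W. W. Mullins and R. F. Sekerka, \emph{Morphological stability of a particle growing by diffusion or heat flow}, J. Appl. Phys., 34 (1963); \emph{Stability of a planar interface during solidification of a dilute binary alloy}, J. Appl. Phys., 35 (1964).

\bibitem{NSZ} S. Nadtochiy, M. Shkolnikov and X. Zhang, \emph{Scaling limits of external multi-particle DLA on the plane and the supercooled Stefan problem}, arXiv:2102.09040.

\bibitem{PWZ} E. B. Procaccia, H. Wang and Y. Zhang, \emph{Percolative MDLA: phase transition and critical behaviour}, arXiv:2610.19622.

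\bibitem{SS} V. Sidoravicius and A. Stauffer, \emph{Multi-particle diffusion limited aggregation}, Invent. Math., 218 (2019).

\bibitem{Sly} A. Sly, \emph{On one-dimensional multi-particle diffusion limited aggregation}, arXiv:1609.08107.

\end{thebibliography}

\appendix
\section{Proofs deferred from Section \ref{secdensity}}\label{app}

\begin{proof}[Proof of Lemma \ref{walk}]
Let the walk attempt each of the four steps at rate $1/2$, and suppress any step which would leave $W$. We give the same attempts to two walks at $(x,y)\le(x',y')$. The order could be lost only in one of three ways.
\begin{itemize}
\item A step to the left is suppressed for the lower walk alone. Then $x'>y'\ge y=x$.
\item A step upwards is suppressed for the upper walk alone. Then $y<x\le x'=y'$.
\item A step downwards is suppressed for the lower walk alone. Then $y=1<y'$.
\end{itemize}
In each case the relevant inequality is strict, so the order survives. The second claim holds because steps to the right are never suppressed.

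For \eqref{disp}, we fold $\mathbb Z^2$ onto $W$ using the group generated by the reflections in the lines $y=1/2$ and $x=y$. The folding map does not increase $\ell^\infty$-distances. The image of the walk on $\mathbb Z^2$ has the jump rates of $X$, except that they are doubled on the diagonal. Thus $X$ is obtained by slowing down the folded walk, and it suffices to bound each coordinate of the walk on $\mathbb Z^2$. Doob's inequality for $\exp(\pm S_s/\sqrt T)$ gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{poisson}]
The conditional Poisson property is the one used in \cite{KS,Sly} and \cite[Section 4.1]{BFH}; see also \cite[Section 2]{CPZ}. We recall the reason for it. Continue each trajectory for all time, ignoring absorption. The trajectories then form a Poisson process on path space, with intensity $a\sum_{z\notin A_0}\mathbf P_z$. Consider the record of absorptions up to a given time, or up to a given step of a cascade. This record depends only on the trajectories which have been found in the aggregate so far, and it is unchanged if we add or remove trajectories which avoid the part of space-time explored so far. Conditionally on the record, the remaining trajectories are therefore Poisson, with the intensity restricted to those which avoid the explored region.

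The walk is reversible with respect to counting measure, so the restricted intensity of trajectories which are at $z$ at time $t$ is $au_t(z)$. This gives the stated jump rates and the law of the number of covered particles. It also identifies the two parts of $\Lambda_t(w)$ with the weighted intensity of the paths which first meet the aggregate by jumping onto it, and by being covered.

Finally, we reveal the steps of each cascade one at a time. Then $\mathcal N(w)-\Lambda(w)$ is a local martingale, made up of compensated jumps and of centred Poisson variables multiplied by weights which are already known. A Poisson variable has variance equal to its mean, so the predictable variation is $\Lambda(w^2)$. Doob's inequality gives \eqref{doob}.
\end{proof}

\end{document}
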